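\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\numberwithin{equation}{section}

\begin{document}

\title[$n$-entire Schr\"odinger operators]{An elementary proof of the
criterion for singular Schr\"odinger operators to be $n$-entire}
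\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Silva, Teschl and Toloza:
a singular Schr\"odinger operator is $n$-entire if and only if the
$(n-1)$-th spectral derivative of its normalized Weyl solution is square
integrable, and if and only if its Weyl function can be chosen in a
generalized Nevanlinna class $N_\kappa^\infty$ with $\kappa\le n-1$. The
proof works directly with the resolvent and uses no de Branges spaces. It
also justifies a normalization made in the original argument and shows that
one of the original hypotheses is superfluous.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a self-adjoint realization, with separated boundary conditions
and discrete spectrum, of
\[
\tau=-\frac{d^2}{dx^2}+q(x),\qquad -\infty\le a<x<b\le\infty,
\]
where $q\in L^1_{\mathrm{loc}}(a,b)$ is real and $b$ is a limit circle
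endpoint. Singular Weyl--Titchmarsh--Kodaira theory \cite{gz,kst} describes
the endpoint $a$ by a Weyl solution $\psi(z,x)$ and a Weyl function $M(z)$.
If $a$ is limit point, then $\psi$ is not square integrable, but its
$z$-derivatives of high order may be. This happens for perturbed Bessel
operators, for which $M$ can moreover be chosen in a generalized Nevanlinna
class $N_\kappa^\infty$ \cite{kt}.

The endpoint $a$ can also be studied through the symmetric restriction $A$
of $H$ for which both boundary values at $b$ vanish. Following Silva and
Toloza \cite{st}, one calls $A$ \emph{$n$-entire} if there are
$\mu_0,\dots,\mu_n\in L^2(a,b)$ with
\begin{equation}\label{eq:entire}
L^2(a,b)=\ran(A-z)\dotplus\lspan\{\mu_0+z\mu_1+\dots+z^n\mu_n\},
\qquad z\in\C.
\end{equation}
The main theorem of Silva, Teschl and Toloza \cite[Theorem~4.9]{stt} states
that, under suitable hypotheses, this property is equivalent both to
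$\partial_z^{n-1}\psi\in L^2(a,b)$ and to the existence of a Weyl function
in $N_\kappa^\infty$ with $\kappa\le n-1$. Their proof rests on the
functional model of \cite{st}, on the de Branges space of $\tau$, and on the
description of its $n$-associated functions from \cite{lw02}. Related
results on generalized Nevanlinna Weyl functions have since been obtained by
Langer and Woracek \cite{lw23} with Pontryagin space models, and by
Piorkowski and Stanfill \cite{ps}, at nonoscillatory endpoints, with Darboux
transformations.

Here we prove the theorem without any of these tools. Apart from textbook
Sturm--Liouville theory and function theory, we use only the integral
representation of the class $N_\kappa^\infty$. All three conditions are
compared with the convergence of one series of norming constants. The
central step, Lemma~\ref{lem:expansion}, expands $\psi$ in partial
fractions by means of the Phragm\'en--Lindel\"of principle.

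The same step settles two further points. First, \eqref{eq:entire} produces
a zero-free entire function, which in \cite{stt} is taken to be $1$ without
loss of generality. This amounts to a rescaling that changes $\psi$ and $M$,
whereas the hypotheses fix $\psi$ up to a constant. We prove that no
rescaling is needed. Second, the eigenfunction expansion of the derivatives
of $\psi$, which is Hypothesis~4 in \cite{stt}, becomes a conclusion. The
precise statement is Theorem~\ref{thm:main}. As in \cite{stt}, the operator
need not be semibounded.

Some ingredients are borrowed. Lemma~\ref{lem:nevanlinna} is the discrete
case of \cite[Theorem~4.3]{kst}, and Lemma~\ref{lem:criterion} is a concrete
form of a criterion from \cite{st}; we include the short proofs. The
differentiated Lagrange identity, and its use in passing from
$\partial_z^{n-1}\psi\in L^2$ to \eqref{eq:entire}, come from \cite{stt}.
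Hadamard factorizations of characteristic functions are studied, for
semibounded operators, in \cite{fps}. Subtracting a series of partial
fractions and applying the Phragm\'en--Lindel\"of principle is a classical
device from the theory of Krein series, to which Lemma~\ref{lem:lower} also
belongs; compare \cite{db,sh}.

The paper is organized as follows. Section~\ref{sec:weyl} collects what we
need about $\psi$ and $M$. Section~\ref{sec:entire} treats the endpoint $b$
and reformulates \eqref{eq:entire}. The theorem is proved in
Section~\ref{sec:main}.

\section{The singular Weyl solution and the Weyl function}\label{sec:weyl}

Our reference for Sturm--Liouville theory is \cite[Chapter~9]{te}. We write
$\norm{\cdot}$ and $\norm{\cdot}_{(c,d)}$ for the norms of $L^2(a,b)$ and
$L^2(c,d)$, and $\rho(H)$ for the resolvent set. The Wronskian is
$W_x(f,g)=f(x)g'(x)-f'(x)g(x)$. Its limits at the endpoints are $W_a$ and
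$W_b$, and the subscript is dropped when it is constant. If $f$ and $g$ lie
in $\dom(H)$ near $a$, then $W_a(f,g)=0$. If $\tau f=zf$ and $\tau g=wg$,
the Lagrange identity reads $\frac{d}{dx}W_x(f,g)=(z-w)fg$.

The following is assumed throughout.

\begin{hypothesis}\label{hyp:basic}
The spectrum of $H$ is purely discrete, and $\tau$ is limit circle at $b$.
\end{hypothesis}

Adding a real constant to $q$ affects none of the properties under study, so
we take $0\in\rho(H)$. Let $\phi(z,x)$ and $\theta(z,x)$ be solutions of
$\tau f=zf$, real entire in $z$, such that $W(\theta(z),\phi(z))=1$ and
$\phi(z)$ lies in $\dom(H)$ near $a$ (see \cite{kst}). We keep $\phi$ fixed,
while a real entire multiple of $\phi$ may be added to $\theta$. For
$z\in\rho(H)$ the Weyl function is defined by requiring that
\[
\psi(z,x)=\theta(z,x)+M(z)\phi(z,x)
\]
lie in $\dom(H)$ near $b$. The solution $\psi$ does not depend on the choice
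of $\theta$. We put $\psi^{(j)}=\partial_z^j\psi$.

The kernel of $(H-z)^{-1}$ is
$G(z,x,t)=\phi(z,\min\{x,t\})\,\psi(z,\max\{x,t\})$, and the resolvent
identity gives
\begin{equation}\label{eq:green}
\im G(z,x,x)=\im z\int_a^b|G(z,x,t)|^2dt.
\end{equation}
Let $\lam_k$ be the eigenvalues of $H$ and put
$\rho_k=\norm{\phi(\lam_k)}^{-2}$, so that the functions
$\rho_k^{1/2}\phi(\lam_k)$ form an orthonormal basis. The principal part of
$G$ at $\lam_k$ is $\rho_k\phi(\lam_k,x)\phi(\lam_k,t)/(\lam_k-z)$. Hence,
as $z\to\lam_k$,
\begin{equation}\label{eq:poles}
\psi(z,x)=\frac{\rho_k\phi(\lam_k,x)}{\lam_k-z}+O(1),\qquad
M(z)=\frac{\rho_k}{\lam_k-z}+O(1).
\end{equation}

The class $N_\kappa^\infty$ consists of the generalized Nevanlinna functions
with $\kappa$ negative squares that have no nonreal poles and no finite
generalized poles of nonpositive type. We need only its standard
representation \cite[Appendix~C]{kst}. Every function in $N_\kappa^\infty$
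is the sum of a real polynomial and a function
\begin{equation}\label{eq:rep}
(1+z^2)^m\int_\R\Big(\frac1{\lam-z}-\frac{\lam}{1+\lam^2}\Big)
\frac{d\nu(\lam)}{(1+\lam^2)^m},
\end{equation}
where $0\le m\le\kappa$ and $\nu$ is a positive measure with
$\int(1+\lam^2)^{-m-1}d\nu<\infty$. Conversely, if $m\ge0$ is the least
integer for which the last integral is finite, then \eqref{eq:rep} belongs
to $N_m^\infty$.

\begin{lemma}\label{lem:nevanlinna}
Let $n\ge1$. One can choose $\theta$ so that $M\in N_\kappa^\infty$ for some
$\kappa\le n-1$ if and only if $\sum_k\rho_k\lam_k^{-2n}<\infty$.
\end{lemma}

\begin{proof}
If $M\in N_\kappa^\infty$ with $\kappa\le n-1$, then
$\nu(\{\lam_k\})=\rho_k$ by \eqref{eq:poles}, and the series converges.
Conversely, let $M_0$ be the function \eqref{eq:rep} with
$\nu=\sum_k\rho_k\delta_{\lam_k}$ and $m\le n-1$ minimal. By
\eqref{eq:poles}, $M-M_0$ is real entire. The Weyl function belonging to
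$\theta+(M-M_0)\phi$ is $M_0$.
\end{proof}

\section{The characteristic function and $n$-entire operators}
\label{sec:entire}

Put $u=\phi(0)$ and $v=\psi(0)$. Both are square integrable near $b$, and
the boundary condition of $H$ at $b$ is $W_b(v,f)=0$. Iteration of the
Volterra system
\begin{equation}\label{eq:volterra}
\chi=pv+ru,\qquad p(x)=1-z\int_x^bu\chi\,dt,\qquad r(x)=z\int_x^bv\chi\,dt
\end{equation}
yields a real entire solution $\chi(z,x)$ of $\tau\chi=z\chi$, with
$\chi'=pv'+ru'$. It has the same boundary values at $b$ as $v$. The
characteristic function
\[
\Delta(z):=W(\chi(z),\phi(z))=W_b(v,\phi(z))
\]
is therefore real entire and vanishes exactly at the eigenvalues. Moreover,
$\Delta(0)=1$ and $\psi=\chi/\Delta$.

\begin{lemma}\label{lem:bounds}
Let $c\in(a,b)$ and $\eps>0$. Then $\chi$ and $\phi$ are entire with values
in $L^2(c,b)$ and $L^2(a,b)$, respectively, and
\begin{equation}\label{eq:bounds}
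\norm{\chi(z)}_{(c,b)}\le C_{c,\eps}\,\E^{\eps|z|},\qquad
\norm{\phi(z)}\le\norm{u}\,\frac{|z\Delta(z)|}{|\im z|}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $d\in(c,b)$ with $\int_d^b(u^2+v^2)\,dt\le\eps/2$. Gronwall's
inequality in \eqref{eq:volterra} gives $|(p,r)|\le\E^{\eps|z|/2}$ on
$[d,b)$. Across the compact interval $[c,d]$, the Cauchy data of a solution
grow by a factor of at most $C\exp(C|z|^{1/2})$. This proves the claims
about $\chi$.

For $z\in\rho(H)$, the function $g=\phi(z)/\Delta(z)-u$ satisfies
$W_b(v,g)=0$. So $g\in\dom(H)$ and $(H-z)g=zu$, that is,
$\phi(z)=\Delta(z)H(H-z)^{-1}u$. The right-hand side is entire, and
$\norm{H(H-z)^{-1}}\le|z|/|\im z|$.
\end{proof}

Let $A$ be the closure of the restriction of $H$ to functions that vanish
near $b$. Its adjoint is $\tau$ with the boundary condition of $H$ at $a$,
if there is one, and no condition at $b$. Thus
$\ker(A^*-z)=\lspan\{\phi(z)\}$, and $A$ has deficiency indices $(1,1)$ and
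no eigenvalues. Set
\[
\hat f(z)=\int_a^b\phi(z,x)f(x)\,dx,\qquad
\cF_n=\Big\{\sum_{j=0}^nz^j\hat\mu_j(z):\ \mu_j\in L^2(a,b)\Big\}.
\]

\begin{lemma}\label{lem:criterion}
The operator $A$ is $n$-entire if and only if $\cF_n$ contains a zero-free
function. Furthermore, $\Delta\in\cF_1$.
\end{lemma}

\begin{proof}
The range of $A-z$ is closed, since $A-z$ is a closed restriction of
codimension one of the Fredholm operator $H-z$. Hence
\[
\ran(A-z)=\ker(A^*-z^*)^\perp=\{f:\hat f(z)=0\},
\]
and \eqref{eq:entire} says that $\sum_jz^j\hat\mu_j(z)\ne0$ for all $z$.
Next, let $h$ be $v$ times a smooth function that equals $0$ near $a$ and
$1$ near $b$. Integration by parts gives
$\hat{\tau h}(z)-z\hat h(z)=W_b(h,\phi(z))=\Delta(z)$.
\end{proof}

\section{Main results}\label{sec:main}

Replacing $\phi$ by $\E^{g(z)}\phi$, with $g$ real entire, leaves $A$
unchanged but can turn $(\rho_k)$ into any positive sequence. A
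normalization is therefore indispensable.

\begin{hypothesis}\label{hyp:norm}
For every $w\in\C$ we have $W_x(\psi(z),\phi(w))\to1$ as $x\downarrow a$,
locally uniformly in $z\in\rho(H)$.
\end{hypothesis}

This follows from \cite[Hypothesis~2]{stt}, which requires the same limit
pointwise, together with a locally uniform integrable majorant for
$\phi(w)\psi(z)$. Indeed, the Wronskian then equals
$1+(z-w)\int_a^x\phi(w)\psi(z)\,dt$.

Since $W_b(\chi(z),\phi(w))=\Delta(w)$, the Lagrange identity gives
\begin{equation}\label{eq:lagrange}
(w-z)\int_x^b\phi(w,t)\psi(z,t)\,dt
=W_x(\psi(z),\phi(w))-\frac{\Delta(w)}{\Delta(z)}.
\end{equation}
From now on we assume Hypothesis~\ref{hyp:norm}. By Cauchy's formula, all
$z$-derivatives of the Wronskian in \eqref{eq:lagrange} then tend to $0$ as
$x\downarrow a$.

\begin{lemma}\label{lem:product}
We have $\sum_k\lam_k^{-2}<\infty$ and, for some $\gamma\in\R$,
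\begin{equation}\label{eq:product}
\Delta(z)=\E^{\gamma z}\prod_k\Big(1-\frac z{\lam_k}\Big)\E^{z/\lam_k}.
\end{equation}
Moreover, $\norm{\psi(\I y)}_{(c,b)}\to0$ as $y\to\pm\infty$, for every
$c\in(a,b)$.
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:lagrange} with respect to $z$, set $w=z$, and let
$x\downarrow a$:
\begin{equation}\label{eq:trace}
-\frac{\Delta'(z)}{\Delta(z)}=\lim_{x\downarrow a}\int_x^bG(z,t,t)\,dt,
\qquad z\in\rho(H).
\end{equation}
For $\im z>0$, by \eqref{eq:green}, the imaginary part of the right-hand
side is
\[
\im z\iint|G(z,x,t)|^2dx\,dt=\sum_k\frac{\im z}{|\lam_k-z|^2}.
\]
So $\sum_k\lam_k^{-2}<\infty$, and $-\Delta'/\Delta$ differs from
$\sum_k\big((\lam_k-z)^{-1}-\lam_k^{-1}\big)$ by a real constant. This is
\eqref{eq:product}.

Now repeat the computation on $(a,c)$, with a Dirichlet condition at $c$ and
$\im z>0$. The role of $\Delta(z)$ is played by $\phi(z,c)\neq0$, and that
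of $\psi(z)$ by $\psi(z)-\frac{\psi(z,c)}{\phi(z,c)}\phi(z)$. The limit in
Hypothesis~\ref{hyp:norm} is unaffected, because
$W_x(\phi(z),\phi(w))=(z-w)\int_a^x\phi(z)\phi(w)\,dt\to0$ locally
uniformly. We obtain $\im\big(\partial_z\phi(z,c)/\phi(z,c)\big)\le0$, so
$|\phi(\pm\I y,c)|$ is nondecreasing in $y\ge0$. As $c$ is arbitrary,
$\norm{\phi(\I y)}_{(a,c)}\ge\norm{u}_{(a,c)}>0$.

Finally, $(H-z)^{-1}$ maps $\phi(z)^*\mathbf 1_{(a,c)}$ to a function that
equals $\norm{\phi(z)}_{(a,c)}^2\psi(z)$ on $(c,b)$. Hence
\[
\norm{\phi(z)}_{(a,c)}\,\norm{\psi(z)}_{(c,b)}\le\frac1{|\im z|},
\]
and the last claim follows.
\end{proof}

We shall use the following form of the Phragm\'en--Lindel\"of principle
\cite[Lecture~6]{le}: an entire function that is $O(\E^{\eps|z|})$ for every
$\eps>0$, and bounded on a line, is constant. A factor $1/|\im z|$ is
harmless in growth estimates of this kind. Indeed,
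$|z^2-R^2|=2R|\im z|$ on $|z|=R$, so for entire $F$ the maximum principle
applied to $(z^2-R^2)F(z)$ gives
\begin{equation}\label{eq:circle}
\max_{|z|\le R/2}|F(z)|\le\frac3R\max_{|z|=R}|\im z|\,|F(z)|.
\end{equation}

\begin{lemma}\label{lem:expansion}
Let $n\ge1$ and $\alpha\in\R$. Suppose that
$\sum_k\rho_k\E^{2\alpha\lam_k}\lam_k^{-2n}<\infty$ and
\begin{equation}\label{eq:tempered}
\Big|\frac{\E^{\alpha z}}{\Delta(z)}\Big|\le
C\,\frac{(1+|z|)^{n+1}}{|\im z|},\qquad z\in\C\setminus\R.
\end{equation}
Then $\alpha=0$ and, with convergence in $L^2(a,b)$,
\begin{equation}\label{eq:expansion}
\psi^{(n-1)}(z)=(n-1)!\sum_k\frac{\rho_k\,\phi(\lam_k)}{(\lam_k-z)^n},
\qquad z\in\rho(H).
\end{equation}
\end{lemma}

\begin{proof}
By assumption, $f=\sum_k\rho_k\E^{\alpha\lam_k}\lam_k^{-n}\phi(\lam_k)$
belongs to $L^2(a,b)$. Fix $c\in(a,b)$ and regard
\[
D(z)=\E^{\alpha z}\psi(z)-z^{n-1}H(H-z)^{-1}f
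\]
as a function with values in $L^2(c,b)$. By \eqref{eq:poles} the poles
cancel, so $D$ is entire. Since $\psi=\chi/\Delta$, the estimates
\eqref{eq:bounds}, \eqref{eq:tempered} and \eqref{eq:circle} show that
$D(z)=O(\E^{\eps|z|})$ for every $\eps>0$. Furthermore,
$D(\I y)=o(|y|^{n-1})$ as $y\to\pm\infty$, by Lemma~\ref{lem:product} and
because $H(H-\I y)^{-1}f\to0$.

Remove from $D$ its Taylor terms of degree less than $n-1$ and divide by
$z^{n-1}$. The result tends to $0$ along the imaginary axis. By the
Phragm\'en--Lindel\"of principle, applied to its scalar products with fixed
vectors, it vanishes. Thus $D^{(n-1)}=0$. Since $c$ is arbitrary,
\[
\partial_z^{n-1}\big(\E^{\alpha z}\psi(z)\big)=(n-1)!\,H^n(H-z)^{-n}f
\qquad\text{on }(a,b).
\]
Differentiating once more, we find that
$g:=\partial_z^n(\E^{\alpha z}\psi(z))|_{z=0}=n!\,H^{-1}f$ lies in
$\dom(H)$. Hypothesis~\ref{hyp:norm} now yields
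\[
0=W_a(g,\phi(0))
=\lim_{x\downarrow a}\partial_z^n
\big(\E^{\alpha z}W_x(\psi(z),\phi(0))\big)\Big|_{z=0}=\alpha^n.
\]
So $\alpha=0$, and the preceding formula becomes \eqref{eq:expansion}.
\end{proof}

The next lemma serves only to dispense with \cite[Hypothesis~4]{stt}.

\begin{lemma}\label{lem:lower}
If $\sum_k\rho_k\lam_k^{-2n}<\infty$, then \eqref{eq:tempered} holds with
$\alpha=0$.
\end{lemma}

\begin{proof}
Letting $z=\lam_k+\I y\to\lam_k$ in \eqref{eq:bounds} gives
$\rho_k^{-1/2}\le\norm{u}\,|\lam_k\Delta'(\lam_k)|$. Hence
$|\lam_k^{n+1}\Delta'(\lam_k)|\ge\delta$ for some $\delta>0$ and all $k$.
Let $\lam<\lam'$ be consecutive eigenvalues of the same sign, and put
\[
Q(z)=\frac{z^{n+1}\Delta(z)}{(z-\lam)(z-\lam')}.
\]
Inspecting the factors in \eqref{eq:product}, we see that
$|Q(z)|\ge|Q(\re z)|$ and that $\log|Q|$ is concave on $[\lam,\lam']$. The
bound $|Q|\ge\delta/(\lam'-\lam)$ holds at both endpoints, hence in the
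whole strip $\lam\le\re z\le\lam'$. One of $|z-\lam|$, $|z-\lam'|$ is at
least $(\lam'-\lam)/2$, and the other is at least $|\im z|$. Therefore
$|z^{n+1}\Delta(z)|\ge\delta|\im z|/2$ in every such strip.

The spectrum of $H$ is unbounded above. If it has a least element
$\lam_{\min}$, then $G(s,t,t)\ge0$ for $s<\lam_{\min}$, so $|\Delta|$ is
nonincreasing on $(-\infty,\lam_{\min})$ by \eqref{eq:trace}. In that case
$|\Delta(z)|\ge|\Delta(\re z)|\ge|\Delta(\lam_{\min}-1)|$ for
$\re z\le\lam_{\min}-1$.

In either case only a strip $|\re z|\le R$ remains. There
$|\Delta(z)|\ge C^{-1}\min\{1,|\im z|\}$, because the zeros of $\Delta$ are
simple and $|\Delta(z)|$ increases with $|\im z|$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{hyp:basic} and~\ref{hyp:norm}, and let $n\ge1$. The
following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $A$ is $n$-entire.
\item For some choice of $\theta$ one has $M\in N_\kappa^\infty$ with
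$\kappa\le n-1$.
\item $\psi^{(n-1)}(z)\in L^2(a,b)$ for some, equivalently for every,
$z\in\rho(H)$.
\item $\sum_k\rho_k(1+\lam_k^2)^{-n}<\infty$.
\end{enumerate}
If they hold, then $\psi^{(n-1)}$ has the expansion \eqref{eq:expansion}.
\end{theorem}

\begin{proof}
(ii) $\Leftrightarrow$ (iv) is Lemma~\ref{lem:nevanlinna}.

(iv) $\Rightarrow$ (iii). Lemmas~\ref{lem:lower} and~\ref{lem:expansion}
give \eqref{eq:expansion} for every $z\in\rho(H)$.

(iii) $\Rightarrow$ (i). Suppose that $h=\psi^{(n-1)}(z)\in L^2(a,b)$ for
one $z$. Divide \eqref{eq:lagrange} by $w-z$, differentiate $n-1$ times with
respect to $z$, and let $x\downarrow a$. The result can be written as
\[
1=\frac{(w-z)^n}{(n-1)!}\,\hat h(w)+P(w)\Delta(w),\qquad w\in\C,
\]
where $P$ is the Taylor polynomial of $1/\Delta$ at $z$ of order $n-1$.
Since $\Delta\in\cF_1$, we get $1\in\cF_n$, and Lemma~\ref{lem:criterion}
applies.

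(i) $\Rightarrow$ (iv). Let $F=\sum_{j=0}^nz^j\hat\mu_j(z)$ be zero-free,
and write $F=\E^g$ with $g$ entire. Parseval's identity
$\sum_k\rho_k|\hat\mu_j(\lam_k)|^2=\norm{\mu_j}^2$ and \eqref{eq:bounds}
give
\begin{equation}\label{eq:F}
\sum_k\rho_k\frac{|F(\lam_k)|^2}{\lam_k^{2n}}<\infty,\qquad
\Big|\frac{F(z)}{\Delta(z)}\Big|\le C\,\frac{(1+|z|)^{n+1}}{|\im z|}.
\end{equation}
Applying $|(1-\zeta)\E^\zeta|\le\E^{|\zeta|^2/2}$ to a tail of
\eqref{eq:product}, we get $\log|\Delta(z)|\le o(|z|^2)$. By
\eqref{eq:circle}, also $\re g(z)\le o(|z|^2)$, so $g'$ is constant by the
Borel--Carath\'eodory inequality. Put $\alpha=\re g'$. Then
$|\E^{\alpha z}|^2$ is a constant multiple of $|F(z)F(z^*)|$, and hence
\eqref{eq:F} remains true with $\E^{\alpha z}$ in place of $F$.
Lemma~\ref{lem:expansion} shows that $\alpha=0$, and the first part of
\eqref{eq:F} becomes (iv).
\end{proof}

The operator $A$ is \emph{minimal} $n$-entire if $n$ is the least
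nonnegative integer for which \eqref{eq:entire} can be achieved. The sharp
form of the theorem, \cite[Theorem~4.10]{stt}, follows at once. The index of
$M$ must be understood here as the least attainable one, since adding a
polynomial to $M$ can raise it.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, the following are
equivalent:
\begin{enumerate}[\upshape(i)]
\item $A$ is minimal $n$-entire.
\item The least $\kappa$ such that $M\in N_\kappa^\infty$ for some $\theta$
is $n-1$.
\item The least $j\ge0$ with $\psi^{(j)}(z)\in L^2(a,b)$ is $n-1$, for some,
equivalently for every, $z\in\rho(H)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $A$ is not $0$-entire.
Suppose that $F=\hat\mu_0$ is zero-free. The last part of the preceding
proof, with $n=1$, shows that $|F|$ is constant on $\R$, so
$\sum_k\rho_k<\infty$ by Parseval's identity. Then \eqref{eq:expansion}
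gives $\psi(0)=\sum_k\rho_k\lam_k^{-1}\phi(\lam_k)\in\dom(H)$, which
contradicts $0\in\rho(H)$.
\end{proof}

\begin{remark}
Taking $w=\lam_k$ in \eqref{eq:lagrange} shows that
$\int_a^b\phi(\lam_k)\psi^{(j)}(z)\,dx=j!\,(\lam_k-z)^{-j-1}$. Hypothesis~4
of \cite{stt} thus asks for \eqref{eq:expansion}, with $n=j+1$, whenever
condition (iv) holds. By Theorem~\ref{thm:main}, it follows from the other
hypotheses of that paper.
\end{remark}

\begin{thebibliography}{99}

\bibitem{db} L. de Branges, \emph{The Bernstein problem}, Proc. Amer. Math.
Soc. \textbf{10} (1959), 825--832.

\bibitem{fps} G. Fucci, M. Piorkowski, and J. Stanfill, \emph{Complex
analytic theory of Sturm--Liouville operators with Schatten $p$-class
resolvents}, arXiv:2604.10115.

\bibitem{gz} F. Gesztesy and M. Zinchenko, \emph{On spectral theory for
Schr\"odinger operators with strongly singular potentials}, Math. Nachr.
\textbf{279} (2006), 1041--1082.

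\bibitem{kst} A. Kostenko, A. Sakhnovich, and G. Teschl,
\emph{Weyl--Titchmarsh theory for Schr\"odinger operators with strongly
singular potentials}, Int. Math. Res. Not. \textbf{2012}, 1699--1747.

\bibitem{kt} A. Kostenko and G. Teschl, \emph{On the singular
Weyl--Titchmarsh function of perturbed spherical Schr\"odinger operators},
J. Differential Equations \textbf{250} (2011), 3701--3739.

\bibitem{lw02} M. Langer and H. Woracek, \emph{A characterization of
intermediate Weyl coefficients}, Monatsh. Math. \textbf{135} (2002),
137--155.

\bibitem{lw23} M. Langer and H. Woracek, \emph{Direct and inverse spectral
theorems for a class of canonical systems with two singular endpoints}, in
Function Spaces, Theory and Applications, Fields Inst. Commun. \textbf{87},
Springer, 2023.

\bibitem{le} B. Ya. Levin, \emph{Lectures on Entire Functions}, Transl.
Math. Monogr. \textbf{150}, Amer. Math. Soc., 1996.

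\bibitem{ps} M. Piorkowski and J. Stanfill, \emph{Finer limit circle/limit
point classification for Sturm--Liouville operators}, arXiv:2407.04847.

\bibitem{sh} V. B. Sherstyukov, \emph{Expanding the reciprocal of an entire
function with zeros in a strip in a Kre\u{\i}n series}, Sb. Math.
\textbf{202} (2011), 1853--1871.

\bibitem{stt} L. O. Silva, G. Teschl, and J. H. Toloza, \emph{Singular
Schr\"odinger operators as self-adjoint extensions of $N$-entire operators},
Proc. Amer. Math. Soc. \textbf{143} (2015), 2103--2115; arXiv:1310.6308.

\bibitem{st} L. O. Silva and J. H. Toloza, \emph{The class of $n$-entire
operators}, J. Phys. A \textbf{46} (2013), 025202.

\bibitem{te} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics;
With Applications to Schr\"odinger Operators}, 2nd ed., Grad. Stud. Math.
\textbf{157}, Amer. Math. Soc., 2014.

\end{thebibliography}

\end{document}
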